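\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\| #1 \|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{frostman}{The Frostman--Beurling Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Capacity and one-sided Fourier decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a compact subset of the circle has positive logarithmic capacity if and only if it supports a nonzero Schwartz distribution $S$ with $\sum_{m<0}|\widehat S(m)|^2/|m|<\infty$. For the weights $|m|^{\alpha-1}$, $0<\alpha<1$, the analogous statement fails, and the critical Hausdorff gauge for the support is $(t\log(1/t))^\alpha$. These results answer two questions of Kozma and Olevski\u{\i}. We also determine exactly which regular weights admit a one-sided description of capacity.
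\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Many theorems of harmonic analysis say that a distribution cannot have both a small support and small Fourier coefficients. Usually the coefficients are assumed to be small at both ends of the spectrum, and the proof pairs the distribution with a function that vanishes near its support. When they are small at one end only, the pairing is controlled only for analytic functions, and these cannot vanish on an arc. It is therefore natural to ask which of the theorems survive. We consider the following one \cite[Ch.~III]{KS}, in which $\T$ is the unit circle and $0$-capacity means logarithmic capacity.

\begin{frostman}
Suppose $0\le\alpha<1$. A compact set $K\subseteq\T$ supports a nonzero distribution $S$ with $\sum_{m\ne0}|\widehat S(m)|^2|m|^{\alpha-1}<\infty$ if and only if $K$ has positive $\alpha$-capacity.
\end{frostman}

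The one-sided form of the hypothesis is
\begin{equation}\label{eq:onesided}
\sum_{m<0}|\widehat S(m)|^2|m|^{\alpha-1}<\infty .
\end{equation}
Hru\v{s}\v{c}\"ev and Peller proved that if $\alpha=0$ and $S$ is a \emph{measure}, then \eqref{eq:onesided} implies the two-sided estimate \cite{HP}. For Schwartz distributions and $0<\alpha\le1$, Kozma and Olevski\u{\i} proved that \eqref{eq:onesided} forces the support of a nonzero $S$ to have Hausdorff dimension at least $\alpha$ \cite[Thm.~1]{KO}. For $\alpha=1$ they identified the critical Hausdorff gauge as $t\log(1/t)$ \cite[Lemma 3 and Thm.~3]{KO}.

They left two questions about the remaining values of $\alpha$ \cite[\S\S I, II]{KO}. The first is whether the case $\alpha=0$ of the theorem above has a one-sided analog for distributions. The second is whether, for $0<\alpha<1$, a pseudo-function satisfying \eqref{eq:onesided} can be supported on a set of $\alpha$-dimensional Hausdorff measure zero. We know of no earlier answer to either question. The following two theorems answer both affirmatively. We write $\Lambda_h$ for the Hausdorff measure with gauge $h$.

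\begin{theorem}\label{thm:main.1}
A compact set $K\subseteq\T$ supports a nonzero distribution $S$ with $\sum_{m<0}|\widehat S(m)|^2/|m|<\infty$ if and only if $K$ has positive logarithmic capacity.
\end{theorem}

\begin{theorem}\label{thm:main.2}
Suppose $0<\alpha<1$, and let $h_\alpha(t)=(t\log(1/t))^\alpha$ for small $t$.
\begin{enumerate}
\item If $K\subseteq\T$ is compact and $\Lambda_{h_\alpha}(K)<\infty$, then no nonzero distribution supported on $K$ satisfies \eqref{eq:onesided}.
\item If $h$ is a gauge with $\liminf_{t\to0}h(t)/h_\alpha(t)=0$ and $2/\alpha<r<\infty$, then some nonzero distribution $S$ satisfies \eqref{eq:onesided} and has $\widehat S\in\ell^r(\Z)$ and $\Lambda_h(\supp S)=0$.
\end{enumerate}
\end{theorem}

The second question is the case $h(t)=t^\alpha$ of part (2). Part (1) sharpens the dimension bound of \cite{KO} and shows that part (2) is best possible.

Our main tool resembles one used for the converse of Carleson's theorem, as proved by Kahane and Katznelson \cite{KK} and made effective by Franklin, McNicholl, and Rute \cite[\S4]{FMR}. There a small set is covered by finitely many arcs, and the harmonic measure of the arcs is completed to an analytic function. Taking a logarithm makes the real part large on the arcs while the imaginary part stays bounded, and a slight dilation makes the function analytic across the circle. We build our test functions from the same dilated analytic extensions of harmonic measure. We take an exponential instead of a logarithm, so that the result is extremely small on the arcs while its Dirichlet integral stays bounded.

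Several other ingredients have precedents. Outer functions that vanish to high order on a given set go back to Carleson \cite{C}. Making them vanish at the ends of arcs in order to cut them into pieces is Korenblum's device; see \cite[\S3]{EKR}. The stability of logarithmic capacity under enlargement of arcs, which lies behind Lemma \ref{lm:stopping}, is an idea of Bishop that is used in \cite{ARSW}. Random translations are used to produce pseudo-functions in \cite{KO}. Finally, the nearest problem in function theory is that of cyclicity in the Dirichlet space. There capacity zero is known to suffice under extra hypotheses \cite{EKR}, and it has recently been shown not to suffice in general \cite{CFG,M}.

Section \ref{sec:bg} fixes notation and collects the basic estimates. We prove Theorem \ref{thm:main.1} in Section \ref{sec:1stproof} and Theorem \ref{thm:main.2} in Section \ref{sec:2ndproof}. Section \ref{sec:weights} strengthens Theorem \ref{thm:main.1}: for a regular kernel $k$, the one-sided theorem holds if and only if $k(t)=O(k(t\log(1/t)))$. Section \ref{sec:conclusion} explains where the logarithm comes from and what remains open.

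\section{Background and preliminaries}\label{sec:bg}

We work with a general weight throughout, since this costs little and will be needed in Section \ref{sec:weights}.

\subsection{Fourier analysis}

Let $\lambda$ be normalized Lebesgue measure on $\T$, and write $|A|=\lambda(A)$. Distances are Euclidean. A \emph{distribution} is a Schwartz distribution on $\T$, and $\widehat S(m)=\langle S,z^{-m}\rangle$, where the pairing is bilinear. A \emph{pseudo-function} is a distribution whose coefficients tend to $0$.

Every distribution $S$ has a finite order $p$; that is, it extends to a bounded functional on $C^p(\T)$. If $u\in C^p(\T)$ and its derivatives of order at most $p$ all vanish on $\supp S$, then $\langle S,u\rangle=0$ \cite[Thm.~2.3.3]{H}.

\begin{definition}
A \emph{weight} is a nondecreasing function $w$ on $[1,\infty)$ such that $w(1)=1$ and $w(x)/x^\alpha$ is nonincreasing for some $\alpha\in[0,1)$. The \emph{one-sided energy} of a distribution $S$ is
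\[
E_w(S)=\sum_{m\ge1}|\widehat S(-m)|^2\,\frac{w(m)}{m}.
\]
\end{definition}

Thus \eqref{eq:onesided} says that $E_w(S)<\infty$ for $w(x)=x^\alpha$. From now on $w$ and $\alpha$ are fixed, and the constants in $\lesssim$ and $\asymp$ may depend on them.

\subsection{Capacity and Hausdorff measure}

The \emph{kernel} of $w$ is
\[
k(t)=1+\int_1^{1/t}w(x)\,\frac{dx}{x}\qquad(0<t\le1),
\]
with $k(t)=1$ for $t>1$ and $k(0)=\infty$. A compact set has \emph{positive $w$-capacity} if it carries a probability measure $\nu$ with $\iint k(|x-y|)\,d\nu(x)\,d\nu(y)<\infty$. When $w(x)=x^\alpha$, this means positive $\alpha$-capacity. A \emph{gauge} is a continuous nondecreasing function $h\ge0$, defined for small $t\ge0$, with $h(0)=0$.

Set $d_n=w(2^n)$ and $k_n=d_0+\dots+d_n$. Then
\[
d_n\le d_{n+1}\le2^\alpha d_n,\qquad d_n\le k_n\le(n+1)d_n,\qquad k_n\asymp k(2^{-n}).
\]
In particular $k(t/2)\lesssim k(t)$.

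The \emph{dyadic arcs} of generation $n\ge0$ are the sets $\{e^{2\pi it}:j2^{-n}\le t<(j+1)2^{-n}\}$. The letters $A,I,J$ denote dyadic arcs. We write $n(J)$ for the generation of $J$ and $\zeta_J$ for its midpoint, so $|\xi-\zeta_J|\le\pi|J|$ for $\xi\in\overline J$. For a positive measure $\nu$ and $N\le\infty$, let
\[
W_N(\nu)=\sum_{n(J)\le N}d_{n(J)}\nu(J)^2 .
\]
The next lemma is standard.

\begin{lemma}\label{lm:dyadic}
If $\nu$ is a finite positive measure, then $E_w(\nu)\lesssim W_\infty(\nu)$ and
\[
W_N(\nu)\asymp\iint\min\{k(|x-y|),k(2^{-N})\}\,d\nu(x)\,d\nu(y)\qquad(N\le\infty).
\]
\end{lemma}

\begin{proof}
Let $\Sigma_n=\sum_{n(J)=n}\nu(J)^2$. The Fej\'er kernel of order $2^{n+1}$, evaluated at $x\bar y$, is $\lesssim2^n(1+2^n|x-y|)^{-2}$. Hence $\sum_{|m|\le2^n}|\widehat\nu(m)|^2\lesssim2^n\Sigma_n$. Multiplying by $2^{-n}d_n$ and summing over $n$ gives the first claim.

For $0\le t\le2$, the quantity $\min\{k(t),k(2^{-N})\}$ is comparable to the sum of $d_n$ over those $n\le N$ with $t\le2^{1-n}$. By the Cauchy--Schwarz inequality, the set $\{(x,y):|x-y|\le2^{1-n}\}$ has $\nu\times\nu$ measure comparable to $\Sigma_n$. This gives the second claim.
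\end{proof}

\subsection{Complex analysis}

Let $\D$ be the unit disk. For $G$ analytic on a neighborhood of $\overline\D$, let
\[
D_w(G)=\int_\D\frac{|G'(z)|^2}{w(1/(1-|z|))}\,dx\,dy .
\]
Expand in polar coordinates, and in the $m$th term keep only the range $1/(4m)\le1-|z|\le1/(2m)$. This gives
\begin{equation}\label{eq:coeff}
\sum_{m\ge1}\frac{m}{w(m)}|\widehat G(m)|^2\lesssim D_w(G).
\end{equation}

The analytic extension of the harmonic measure of an arc $J$ is
\[
\hat\omega(z,J)=\int_J\frac{\xi+z}{\xi-z}\,d\lambda(\xi).
\]
Set $r_J=1-|J|/2$, and define
\[
\psi_J(z)=200\,\hat\omega(r_Jz,J),\qquad\rho_J(z)=|J|+|z-\zeta_J| .
\]
For $z\in\overline\D$ and $\xi\in J$ we have $|\xi-r_Jz|\asymp\rho_J(z)$. Hence on $\overline\D$,
\begin{equation}\label{eq:psi1}
\Re\psi_J\ge0,\qquad\psi_J(0)=200|J|,\qquad|\psi_J'|\lesssim|J|\rho_J^{-2}.
\end{equation}
If $|z-\zeta_J|\le6|J|$, then $|\xi-r_Jz|\le10|J|$, while $1-|r_Jz|^2\ge|J|/2$. Therefore
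\begin{equation}\label{eq:psi2}
\Re\psi_J(z)\ge1\qquad\text{if }z\in\overline\D\text{ and }|z-\zeta_J|\le6|J|.
\end{equation}

Now suppose $A$ has generation $n\ge1$, and let $\partial A$ be the set of its two endpoints. Set $\tau_A=n|A|$ and
\[
\chi_A(z)=e^{-n\psi_A(z)}\prod_{\zeta\in\partial A}\frac{\zeta-z}{(1+\tau_A)\zeta-z}.
\]

\begin{lemma}\label{lm:chi}
The function $\chi_A$ is analytic on a neighborhood of $\overline\D$, and:
\begin{enumerate}
\item $|\chi_A|\le1$ on $\overline\D$, and $\chi_A(0)\ge e^{-202\tau_A}$;
\item $|\chi_A(x)|\le\dist(x,\partial A)$ for $x\in\overline A$;
\item $|\chi_A'(z)|\lesssim\tau_A(\tau_A+|z-\zeta_A|)^{-2}$ for $z\in\overline\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tau=\tau_A$, and let $b$ be the factor belonging to $\zeta\in\partial A$. On $\overline\D$ we have $|(1+\tau)\zeta-z|^2\ge|\zeta-z|^2+\tau^2$. Hence
\[
|b(z)|\le\min\{1,|\zeta-z|/\tau\},\qquad|b'(z)|\le2\tau(\tau+|\zeta-z|)^{-2}.
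\]
Part (1) follows from this and \eqref{eq:psi1}. Part (2) follows from \eqref{eq:psi2}, because $e^{-n}\le\tau$.

For part (3), the terms in which a factor $b$ is differentiated satisfy the bound because $|\zeta-\zeta_A|\le\pi\tau$. The remaining term is
\[
\lesssim\min\{1,\rho_A/\tau\}^2\,\tau\rho_A^{-2}\lesssim\tau(\tau+\rho_A)^{-2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main.1}}\label{sec:1stproof}

The proof rests on one definition and three lemmas.

\begin{definition}\label{def:cutoff}
Suppose $K\subseteq\T$ is compact. Let $\cA$ be a finite family of pairwise disjoint dyadic arcs of positive generation that covers $K$. Let $\cT$ be the family of dyadic arcs that strictly contain a member of $\cA$, and let $s_J\ge0$ for $J\in\cT$. We call
\[
G=\exp\Big(-\sum_{J\in\cT}s_J\psi_J\Big)\prod_{A\in\cA}\chi_A
\]
a \emph{cutoff} for $K$. Its \emph{mass} is $M(G)=\sum_{J\in\cT}s_J|J|+\sum_{A\in\cA}\tau_A$.
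\end{definition}

Thus a cutoff is analytic near $\overline\D$, satisfies $|G|\le1$ on $\overline\D$, and has $G(0)\ge e^{-202M(G)}$. The first lemma explains what cutoffs are for.

\begin{lemma}\label{lm:criterion}
Suppose $K$ has cutoffs $G_1,G_2,\dots$ with $M(G_i)\to0$ and $\sup_iD_w(G_i)<\infty$. If $S$ is a distribution supported on $K$ and $E_w(S)<\infty$, then $S=0$.
\end{lemma}

The second reduces the estimation of $M(G)$ and $D_w(G)$ to a discrete problem. Set $\theta=(1-\alpha)/4$. For a cutoff $G$ and $J\in\cT\cup\cA$, let $\Phi_J=\exp(-\sum_{I\supsetneq J}s_I)$, and define
\[
Q(G)=\sum_{J\in\cT}\frac{s_J^2\Phi_J^2}{d_{n(J)}}+\sum_{A\in\cA}\frac{n(A)^2\Phi_A^2}{d_{n(A)}} .
\]

\begin{lemma}\label{lm:energy}
If $s_J\le\theta/2$ for all $J\in\cT$, then $M(G)\lesssim Q(G)^{1/2}$ and $D_w(G)\lesssim Q(G)$.
\end{lemma}

The third solves the discrete problem when the kernel satisfies
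\begin{equation}\label{eq:star}
k(t)=O\big(k(t\log(1/t))\big)\qquad(t\to0).
\end{equation}

\begin{lemma}\label{lm:stopping}
Suppose \eqref{eq:star} holds and $K$ is a nonempty compact set of $w$-capacity zero. Then $K$ has cutoffs $G$ with $s_J\le\theta/2$ for all $J\in\cT$ and with $Q(G)$ arbitrarily small.
\end{lemma}

These lemmas give Theorem \ref{thm:main.1}. Indeed, for $w=1$ we have $k(t)=1+\log(1/t)$ when $t\le1$, so \eqref{eq:star} holds. Hence a compact set of logarithmic capacity zero supports no nonzero $S$ with $E_w(S)<\infty$. Conversely, a compact set of positive capacity supports such a measure by Lemma \ref{lm:dyadic}.

\begin{proof}[Proof of Lemma \ref{lm:criterion}]
Let $p$ be the order of $S$, let $q=2p+1$, and fix $j\in\Z$. In this proof, constants may also depend on $S$ and $j$. We first show that every cutoff $G$ with $M(G)\le1$ satisfies
\begin{equation}\label{eq:small}
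|\langle S,z^jG^q\rangle|\lesssim M(G).
\end{equation}

Let $x$ be an interior point of some $A\in\cA$, and let $\delta=\dist(x,\partial A)$. Then $\delta\le\min\{2,\pi|A|\}$. Each $J\in\cT\cup\cA$ either contains $A$ or is disjoint from it. Let $\xi\in J$. In the first case, $|\xi-r_Jx|\ge|J|/2\ge\delta/(2\pi)$. In the second, $|\xi-r_Jx|^2\ge r_J|\xi-x|^2\ge\delta^2/2$. Moreover, if $\zeta$ is an endpoint of any member of $\cA$ and $\tau>0$, then $|(1+\tau)\zeta-x|\ge|\zeta-x|\ge\delta$.

Consequently, on the complex disk $|z-x|\le\delta/20$, each of the quantities $|\xi-r_Jz|$, $|\zeta-z|$, and $|(1+\tau)\zeta-z|$ is at least $\delta/10$. So $G$ is analytic and has no zeros on this disk. Differentiating the logarithm of each factor, we find that on this disk
\[
|G'/G|\lesssim M(G)\delta^{-2}\le\delta^{-2}.
\]
By Lemma \ref{lm:chi}(2), it follows that $|G(z)|\lesssim|G(x)|\le\delta$ whenever $|z-x|\le\delta^2/40$. Cauchy's estimates now give
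\[
|(z^jG^q)^{(l)}(x)|\lesssim\delta^{q-2l}\lesssim|A|\le M(G)\qquad(0\le l\le p).
\]

Let $u$ equal $z^jG^q$ on $\bigcup_{A\in\cA}\overline A$ and $0$ on the rest of $\T$. The function $G^q$ has a zero of order greater than $p$ at each endpoint. Hence $u\in C^p(\T)$, and the last estimate shows that $\norm{u}_{C^p}\lesssim M(G)$. The difference $z^jG^q-u$ vanishes on $K$ together with its derivatives of order at most $p$. Thus $\langle S,z^jG^q\rangle=\langle S,u\rangle$, which proves \eqref{eq:small}.

Now write
\[
\langle S,z^jG_i^q\rangle=\sum_{m\ge0}\widehat S(-m-j)\,\widehat{G_i^q}(m).
\]
Since $|G_i|\le1$ and $G_i(0)\to1$, the coefficients of $G_i^q$ converge to those of the constant $1$. Since $D_w(G_i^q)\le q^2D_w(G_i)$, inequality \eqref{eq:coeff} shows that $\sum_{m\ge1}|\widehat{G_i^q}(m)|^2m/w(m)$ is bounded in $i$. Finally, $\sum_{m\ge1}|\widehat S(-m-j)|^2w(m)/m<\infty$ because $E_w(S)<\infty$. By the Cauchy--Schwarz inequality, the tails of the displayed series are small uniformly in $i$. So its sum tends to $\widehat S(-j)$. By \eqref{eq:small}, $\widehat S(-j)=0$. As $j\in\Z$ was arbitrary, $S=0$.
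\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:energy}]
Let $c_J=s_J\Phi_J$ for $J\in\cT$, let $c_A=n(A)\Phi_A$ for $A\in\cA$, and let $c_J=0$ for all other arcs. Then $Q(G)=\sum_Jc_J^2/d_{n(J)}$. Since $e^{s_I}\le2^\theta$ for all $I\in\cT$,
\begin{equation}\label{eq:slow}
\Phi_I\le(|I|/|J|)^\theta\Phi_J\qquad(J\in\cT\cup\cA,\ I\supseteq J).
\end{equation}
Taking $I=\T$ gives $\Phi_J\ge|J|^\theta$. Hence
\[
M(G)\le\sum_Jc_J|J|^{1-\theta}\le Q(G)^{1/2}\Big(\sum_{n\ge0}d_n2^{-n(1-2\theta)}\Big)^{1/2}.
\]
The last series converges because $d_n\le2^{\alpha n}$ and $\alpha+2\theta<1$.

We turn to $D_w(G)$. Let $G_0=\exp(-\sum_{J\in\cT}s_J\psi_J)$, and fix $z\in\D$ and $J\in\cT\cup\cA$. Let $I\supseteq J$ be the smallest dyadic arc with $|z-\zeta_J|\le2|I|$. Then $|I|\le\rho_J(z)$. Every $I'\supsetneq I$ satisfies $|z-\zeta_{I'}|\le(2+\pi)|I'|$, so $\Re\psi_{I'}(z)\ge1$ by \eqref{eq:psi2}. Therefore
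\[
|G_0(z)|\le\Phi_I\le(\rho_J(z)/|J|)^\theta\Phi_J .
\]
By Lemma \ref{lm:chi}(3), $|\chi_A'|\lesssim n(A)|A|\rho_A^{-2}$. Combining these bounds with \eqref{eq:psi1}, we obtain
\[
|G'|\le|G_0|\Big(\sum_{J\in\cT}s_J|\psi_J'|+\sum_{A\in\cA}|\chi_A'|\Big)\lesssim\sum_Jc_J\Gamma_J,
\qquad\text{where }\Gamma_J=|J|^{1-\theta}\rho_J^{\theta-2}.
\]

It remains to apply a Schur test. Set
\[
F_n=\sum_{n(J)=n}c_J\Gamma_J,\qquad C_n^2=\sum_{n(J)=n}\frac{c_J^2}{d_n},\qquad a_{l,n}=\min\{1,2^{l-n}\}^{1-\theta}.
\]
For $l\ge0$, let $R_l$ be the set where $2^{-l-1}<1-|z|\le2^{-l}$. If $z=|z|x\in R_l$ with $x\in\T$, and $n(J)=n$, then $\rho_J(z)\gtrsim2^{-n}+2^{-l}+|x-\zeta_J|$. It follows that
\[
\sup_{R_l}\sum_{n(J)=n}\Gamma_J\lesssim2^na_{l,n},\qquad\int_{R_l}\Gamma_J\,dx\,dy\lesssim2^{-l}a_{l,n}.
\]
By the Cauchy--Schwarz inequality,
\[
\frac1{d_l}\int_{R_l}F_n^2\,dx\,dy\lesssim2^{n-l}a_{l,n}^2\frac{d_n}{d_l}\,C_n^2\le2^{-2\theta|n-l|}C_n^2 .
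\]
In the last step we used $d_n\le d_l$ when $l\ge n$, and we used $d_n\le2^{\alpha(n-l)}d_l$ and $1-\alpha-2\theta=2\theta$ when $l<n$. On $R_l$ we have $w(1/(1-|z|))\ge d_l$. So the inequalities of Minkowski and Young yield
\[
D_w(G)\lesssim\sum_l\Big(\sum_n2^{-\theta|n-l|}C_n\Big)^2\lesssim\sum_nC_n^2=Q(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:stopping}]
Set $\sigma=\theta/4$, so that $\sigma\le1/16$. We proceed in four steps.

\emph{Step 1: a measure of small mass.} For finite $N$, let $\nu_N$ minimize $W_N$ among the probability measures on $K$, and let $e_N$ be the minimum. The minimum is attained because $W_N$ depends only on the masses of the finitely many arcs of generation $N$ that meet $K$.

The sequence $e_N$ is nondecreasing. If it were bounded, then Lemma \ref{lm:dyadic} and the continuity of the truncated kernels would show that any weak-$*$ limit point of $\{\nu_N\}$ has finite energy for the kernel $k$. Since $K$ has $w$-capacity zero, we conclude that $e_N\to\infty$.

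Fix a large $N$, and set $\eta=1/e_N$ and $\mu=\eta\nu_N$. Then $\mu(\T)=W_N(\mu)=\eta$. For $x\in K$, compare $\nu_N$ with $(1-t)\nu_N+t\delta_x$ and let $t\to0$. This gives
\begin{equation}\label{eq:potential}
\sum_{J\ni x,\ n(J)\le N}d_{n(J)}\mu(J)\ge1\qquad(x\in K).
\end{equation}

\emph{Step 2: the cover.} Define
\[
\phi(J)=1-\sum_{I\supsetneq J}d_{n(I)}\mu(I).
\]
Call $J$ \emph{heavy} if $n(J)\le N$ and $k_{n(J)}\mu(J)>\sigma\phi(J)/2$. Let $\cA$ be the family of maximal heavy arcs, and let $\cT$ be as in Definition \ref{def:cutoff}.

Suppose $J$ has generation $j\le N$, is not heavy, and has $\phi(J)>0$. If $J'$ is a half of $J$, then
\[
\phi(J')=\phi(J)-d_j\mu(J)\ge\Big(1-\frac{\sigma d_j}{2k_j}\Big)\phi(J)>0 .
\]
Since $\phi(\T)=1$, it follows that $0<\phi\le1$ on $\cT\cup\cA$. It also follows that a point in no heavy arc violates \eqref{eq:potential}. Hence $\cA$ covers $K$.

For $J\in\cT$ of generation $j$, set $s_J^0=\log(\phi(J)/\phi(J'))$. Then
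\begin{equation}\label{eq:s0}
0\le s_J^0\le\frac{2d_j\mu(J)}{\phi(J)}\le\frac{\sigma d_j}{k_j}\le\sigma .
\end{equation}
For $i\ge1$ we have $d_i/k_i\le\log(k_i/k_{i-1})$. Summing \eqref{eq:s0} along a chain of arcs, we obtain
\begin{equation}\label{eq:phi}
\phi(J)\le2\big(k_{n(A)}/k_{n(J)}\big)^\sigma\phi(A)\qquad(A\in\cA,\ J\supseteq A).
\end{equation}
Take $J=\T$ and recall that $A$ is heavy. This gives $\eta\ge\mu(A)\gtrsim k_{n(A)}^{-1-\sigma}$. So the least generation occurring in $\cA$ tends to infinity with $N$. Because the members of $\cA$ are heavy and disjoint, we also have
\begin{equation}\label{eq:budget}
\sum_{A\in\cA}\frac{\phi(A)^2}{k_{n(A)}}\le\frac2\sigma\sum_{A\in\cA}\mu(A)\lesssim\eta .
\end{equation}

\emph{Step 3: extra decay above each arc.} Fix $A\in\cA$, and let
\[
n=n(A),\qquad n'=n-\lceil(2/\sigma)\log n\rceil .
\]
Condition \eqref{eq:star} gives $k_i\lesssim k_{i-\lfloor\log_2i\rfloor}$ for large $i$. Apply this a number of times that depends only on $\sigma$. For large $N$ we obtain $n'\ge1$ and
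\begin{equation}\label{eq:shift}
k_n\lesssim k_{n'} .
\end{equation}

Let $u_j=1-k_{j-1}/k_{n'}$ for $0\le j\le n'+1$, where $k_{-1}=0$. Thus $u_0=1$, $u_{n'+1}=0$, and $u_j-u_{j+1}=d_j/k_{n'}$. Let $l\le n'$ be the least index with $u_{l+1}<e^{-\sigma}u_l$. Define
\[
v_j=u_j\quad(0\le j\le l),\qquad v_j=e^{-\sigma(j-l)}u_l\quad(l\le j\le n),
\]
and set $t_j=\log(v_j/v_{j+1})$ for $j<n$. Then $0\le t_j\le\sigma$, and $v_n\le e^{-\sigma(n-n')}\le n^{-2}$.

For $j<l$ we have $t_jv_j\le e^\sigma(v_j-v_{j+1})\le2d_j/k_{n'}$. By the choice of $l$ we have $(1-e^{-\sigma})u_l<d_l/k_{n'}$. So for $j\ge l$ we have $t_jv_j\lesssim e^{-\sigma(j-l)}d_l/k_{n'}$. Since $d_j$ and $k_j$ are nondecreasing, these bounds give
\begin{equation}\label{eq:local}
\sum_{j<n}\frac{t_j^2v_j^2}{d_jk_j^{2\sigma}}
\lesssim\frac1{k_{n'}^2}\sum_{j\le l}\frac{d_j}{k_j^{2\sigma}}
\le\frac1{k_{n'}^2}\int_0^{k_{n'}}x^{-2\sigma}\,dx
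\lesssim k_n^{-1-2\sigma}.
\end{equation}
The last step uses \eqref{eq:shift}. For $J\in\cT$, set $s_J^A=t_{n(J)}$ if $J\supsetneq A$ and $s_J^A=0$ otherwise.

\emph{Step 4: the cutoff.} Let $s_J^1=\max_{A\in\cA}s_J^A$ and $s_J=s_J^0+s_J^1$. Then $s_J\le2\sigma=\theta/2$. Let $G$ be the corresponding cutoff. By construction, $\Phi_J\le\phi(J)$. If $J\supseteq A$, then also $\Phi_J\le\phi(J)v_{n(J)}$, where $v$ is the sequence attached to $A$ in Step 3.

We now estimate three sums. First, by \eqref{eq:s0},
\[
\sum_{J\in\cT}\frac{(s_J^0\Phi_J)^2}{d_{n(J)}}\le4W_N(\mu)=4\eta .
\]
Second, by \eqref{eq:phi}, \eqref{eq:local}, and \eqref{eq:budget},
\[
\sum_{J\in\cT}\frac{(s_J^1\Phi_J)^2}{d_{n(J)}}
\le\sum_{A\in\cA}\sum_{J\supsetneq A}\frac{(s_J^A\Phi_J)^2}{d_{n(J)}}
\lesssim\sum_{A\in\cA}\frac{\phi(A)^2}{k_{n(A)}}\lesssim\eta .
\]
Third, since $\Phi_A\le\phi(A)n(A)^{-2}$ and $k_n\le(n+1)d_n$,
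\[
\sum_{A\in\cA}\frac{n(A)^2\Phi_A^2}{d_{n(A)}}\le2\sum_{A\in\cA}\frac{\phi(A)^2}{k_{n(A)}}\lesssim\eta .
\]
Thus $Q(G)\lesssim\eta$, and $\eta\to0$ as $N\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main.2}}\label{sec:2ndproof}

Part (1) follows from Lemma \ref{lm:criterion} and the first lemma below. Part (2) is a construction that uses the other two. We write $\log\frac1t$ for $\log(1/t)$.

\begin{lemma}\label{lm:hausdorff}
Suppose $w(x)=x^\alpha$ with $0<\alpha<1$, and suppose $K$ is compact with $\Lambda_{h_\alpha}(K)<\infty$. Then $K$ has cutoffs $G_i$ with $M(G_i)\to0$ and $\sup_iD_w(G_i)<\infty$.
\end{lemma}

The next lemma supplies a bump function of width $\delta$ whose negative coefficients behave as if the width were $L\delta$.

\begin{lemma}\label{lm:bump}
Suppose $L\ge1$ and $0<\delta\le1/2$. There is $\beta\in C^\infty(\T)$, supported within distance $2\delta$ of the point $1$, such that:
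\begin{enumerate}
\item $|\widehat\beta(m)-1|\le2e^{L/2}\delta|m|$ for $m\in\Z$;
\item $|\widehat\beta(m)|\lesssim e^{L/2}(1+\delta|m|)^{-1}$ for $m\in\Z$;
\item $|\widehat\beta(-m)|^2\le\min\{1,1/(L\delta m)\}$ for $m\ge1$.
\end{enumerate}
\end{lemma}

For the third lemma, $w$ is an arbitrary weight. Define
\[
\norm{T}=E_w(T)^{1/2}+\Big(\sum_{m\in\Z}\frac{|\widehat T(m)|^2}{(1+|m|)^4}\Big)^{1/2}.
\]
When $w(x)=x^\alpha$ with $\alpha>0$ and an exponent $r\in(2/\alpha,\infty)$ is given, we add the term $\norm{\widehat T}_{\ell^r}$ to this norm. In either case, the distributions of finite norm form a Banach space, and convergence in norm implies convergence of distributions.

\begin{lemma}\label{lm:step}
Suppose $h$ is a gauge with
\begin{equation}\label{eq:gauge}
\liminf_{t\to0}h(t)\,k(t\log\tfrac1t)=0 .
\end{equation}
Let $f\in C^\infty(\T)$ and $\varepsilon>0$. Then there are $t\in(0,\varepsilon)$, a finite set $X\subseteq\supp f$, and $g\in C^\infty(\T)$ such that $\#X\cdot h(t)<\varepsilon$, $\norm{g-f}<\varepsilon$, and $\supp g$ lies within distance $t/4$ of $X$.
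\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:hausdorff}]
Cover $K$ by arbitrarily short open arcs $U$ with $\sum h_\alpha(\diam U)$ bounded by a fixed constant, and pass to a finite subcover. Replace each $U$ by two dyadic arcs of comparable length, and keep the maximal ones. This gives finite disjoint dyadic covers $\cA$ for which $\max_A\tau_A$ is arbitrarily small and $\sum_A\tau_A^\alpha$ is bounded.

Take all $s_J$ to be $0$, so that $G=\prod_A\chi_A$. Then
\[
M(G)\le\Big(\max_A\tau_A\Big)^{1-\alpha}\sum_A\tau_A^\alpha\to0 .
\]
Since $|G|\le1$, we have $|G'(z)|\le(1-|z|)^{-1}$. We also have $|G'|\le\sum_A|\chi_A'|$. Use each of these bounds for one factor of $|G'|^2$. By Lemma \ref{lm:chi}(3),
\begin{align*}
D_w(G)&\le\sum_A\int_\D|\chi_A'(z)|(1-|z|)^{\alpha-1}\,dx\,dy\\
&\lesssim\sum_A\int_0^1\frac{\tau_A}{\tau_A+s}\,s^{\alpha-1}\,ds\lesssim\sum_A\tau_A^\alpha .\qedhere
\end{align*}
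\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:bump}]
We use a translate of the Fourier transform of the Kaiser--Bessel window \cite{KaS}:
\[
\Theta(\xi)=\frac{\sin\sqrt{\xi(\xi-L)}}{\sqrt{\xi(\xi-L)}} .
\]
This is an entire function of exponential type at most $1$, and $\Theta(0)=1$. On $[0,L]$ we have $|\Theta|\le e^{L/2}$, and elsewhere on the real line $|\Theta|\le1$. For $\xi<0$ we also have $|\Theta(\xi)|^2\le1/(L|\xi|)$.

Fix a smooth function $\kappa\ge0$ supported in $[-1,1]$ with integral $1$, and let $\widehat\kappa(\xi)=\int\kappa(s)e^{-i\xi s}\,ds$. The product $\Theta\widehat\kappa$ has exponential type at most $2$. On the real line it decreases rapidly and is bounded by $e^{L/2}$. By the Paley--Wiener theorem, it is the Fourier transform of a smooth function supported in $[-2,2]$. Rescaling that function and viewing it on $\T$, we obtain $\beta$ with the required support and with $\widehat\beta(m)=(\Theta\widehat\kappa)(\delta m)$.

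Bernstein's inequality gives $|(\Theta\widehat\kappa)'|\le2e^{L/2}$ on the real line, which proves (1). Parts (2) and (3) follow from the bounds on $\Theta$, since $|\widehat\kappa|\le1$ and $|\widehat\kappa(\xi)|\lesssim(1+|\xi|)^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:step}]
Fix $c\in(0,1]$. If the norm has an $\ell^r$ term, take $c$ so small that $(\alpha-c)r>2$. Constants may now depend on $c$ and $r$ as well. For $B\ge1$ and small $t$, set
\[
\delta=t/8,\qquad L=c\log\tfrac1\delta,\qquad N=\lceil B\,k(t\log\tfrac1t)\rceil .
\]
Let $\beta$ be given by Lemma \ref{lm:bump}. Let $x_1,\dots,x_N$ be independent random points with distribution $\lambda$, and define
\[
g(x)=\frac1N\sum_{i=1}^Nf(x_i)\beta(x\bar x_i),\qquad X=\{x_1,\dots,x_N\}\cap\supp f .
\]
Then $\supp g$ lies within distance $2\delta=t/4$ of $X$. Moreover,
\[
\widehat g(m)-\widehat f(m)=(\widehat\beta(m)-1)\widehat f(m)+\widehat\beta(m)Y_m,
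\qquad Y_m=\frac1N\sum_{i=1}^Nf(x_i)x_i^{-m}-\widehat f(m).
\]
Since $e^{L/2}\le\delta^{-1/2}$, the first term is at most $2\delta^{1/2}|m||\widehat f(m)|$ in modulus. As $f$ is smooth, the contribution of this term to $\norm{g-f}$ tends to $0$ with $t$.

Each $Y_m$ is an average of $N$ independent centered variables bounded by $2\norm{f}_\infty$. By the Marcinkiewicz--Zygmund inequality, $\E|Y_m|^p\le C_p\norm{f}_\infty^pN^{-p/2}$ for $p\ge2$. We apply this to each part of the norm in turn.

Let $s=L\delta$, which is comparable to $t\log\frac1t$. Since $w(x)/x^\alpha$ is nonincreasing, Lemma \ref{lm:bump}(3) gives
\[
\sum_{m\ge1}|\widehat\beta(-m)|^2\frac{w(m)}m
\le\sum_{m\le1/s}\frac{w(m)}m+\frac1s\sum_{m>1/s}\frac{w(m)}{m^2}
\lesssim k(s)+w(1/s)\lesssim k(t\log\tfrac1t).
\]
Hence
\[
\E\sum_{m\ge1}|\widehat\beta(-m)Y_{-m}|^2\frac{w(m)}m\lesssim\frac{\norm{f}_\infty^2}B .
\]
Next, Lemma \ref{lm:bump}(1) gives $|\widehat\beta(m)|\le1+2|m|$, so
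\[
\E\sum_{m\in\Z}\frac{|\widehat\beta(m)Y_m|^2}{(1+|m|)^4}\lesssim\frac{\norm{f}_\infty^2}N\le\frac{\norm{f}_\infty^2}B .
\]
Finally, if there is an $\ell^r$ term, then $N\gtrsim(\delta\log\frac1\delta)^{-\alpha}$. By Lemma \ref{lm:bump}(2),
\[
\E\sum_{m\in\Z}|\widehat\beta(m)Y_m|^r\lesssim\norm{f}_\infty^r\,\delta^{-1-cr/2}\big(\delta\log\tfrac1\delta\big)^{\alpha r/2}.
\]
This tends to $0$ with $t$ by the choice of $c$.

Thus, if we fix $B$ large enough, then $\E\norm{g-f}<\varepsilon$ for all small $t$. By \eqref{eq:gauge}, some such $t<\varepsilon$ also satisfies $Nh(t)<\varepsilon$. For that $t$, some choice of the points $x_i$ has all the required properties.
\end{proof}

We now carry out the construction for any weight $w$ and any gauge $h$ that satisfy \eqref{eq:gauge}. Let $f_0=1$ and $t_0=1$. For $i\ge1$, apply Lemma \ref{lm:step} to $f_{i-1}$ with $\varepsilon=\min\{2^{-i-1},t_{i-1}/2\}$, and call the results $t_i$, $X_i$, and $f_i$. The sequence $\{f_i\}$ converges in norm to a distribution $S$ with $\norm{S-1}\le1/2$. Therefore $E_w(S)<\infty$ and $\widehat S(0)\ne0$.

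For $l\ge i$, the support of $f_l$ lies within distance $(t_i+t_{i+1}+\cdots)/4\le t_i/2$ of $X_i$. The same is then true of $\supp S$. So $\supp S$ is covered by $\#X_i$ sets of diameter at most $t_i$, and $\#X_i\cdot h(t_i)\to0$. Hence $\Lambda_h(\supp S)=0$.

When $w(x)=x^\alpha$ with $\alpha>0$, we have $k(t\log\frac1t)\asymp1/h_\alpha(t)$. So \eqref{eq:gauge} is the hypothesis of Theorem \ref{thm:main.2}(2), and our choice of norm gives $\widehat S\in\ell^r(\Z)$. This completes the proof of Theorem \ref{thm:main.2}.

\section{A strengthening of Theorem \ref{thm:main.1}; general weights}\label{sec:weights}

Capacity has a one-sided description for the weight $1$, but not for any positive power of $x$. The lemmas already proved locate the transition exactly.

\begin{theorem}\label{thm:weights}
Suppose $w$ is a weight with kernel $k$. The following are equivalent.
\begin{enumerate}
\item The compact subsets of $\T$ that support a nonzero distribution $S$ with $E_w(S)<\infty$ are precisely those of positive $w$-capacity.
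\item $k(t)=O(k(t\log(1/t)))$ as $t\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lm:dyadic}, every compact set of positive $w$-capacity supports a probability measure $\nu$ with $E_w(\nu)<\infty$. If (2) holds, then Lemmas \ref{lm:criterion}, \ref{lm:energy}, and \ref{lm:stopping} give the converse. So (2) implies (1).

Suppose (2) fails. Then the gauge $h=1/k$ satisfies \eqref{eq:gauge}. The construction at the end of Section \ref{sec:2ndproof} gives a nonzero $S$ with $E_w(S)<\infty$ whose support $K$ has $\Lambda_h(K)=0$. We claim that $K$ has $w$-capacity zero, so that (1) fails.

Otherwise $K$ carries a probability measure $\nu$ of finite energy. There are then a constant $B$ and a set $F\subseteq K$ with $\nu(F)>0$ such that $\int k(|x-y|)\,d\nu(y)\le B$ for all $x\in F$. Every closed set $U$ that meets $F$ satisfies $\nu(U)\le Bh(\diam U)$. Hence $\Lambda_h(K)\ge\nu(F)/B>0$, a contradiction.
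\end{proof}

For example, condition (2) holds when $w(x)\asymp(\log x)^p$ for large $x$, with $p\ge0$. When $w(x)\asymp\exp(\log x/(\log\log x)^b)$ with $b>0$, it holds if and only if $b\ge1$.

\section{Conclusion}\label{sec:conclusion}

All three theorems reflect one fact. To be negligible for a distribution of finite order on an arc of length $t$, a test function should be as small there as a power of $t$. For a bounded analytic function $G$, this means that the integral of $\log(1/|G|)$ over the arc is of order at least $t\log(1/t)$. By subharmonicity, $G$ is then small on a disk of that larger size. So an arc of length $t$ costs an analytic function as much as an arc of length $t\log(1/t)$ costs an arbitrary one. The logarithmic kernel does not notice this change of scale, and the Riesz kernels do. Lemma \ref{lm:bump} is the same fact seen from the side of the distribution.

Some restriction on the growth of the positive coefficients is essential. The function $\exp((1+z)/(1-z))$ has unimodular boundary values away from $1$. Subtracting these from its Taylor series leaves a nonzero hyperfunction supported at a single point whose negative coefficients are square summable. The positive coefficients grow faster than any polynomial, so this is not a Schwartz distribution.

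For $0<\alpha<1$, Theorem \ref{thm:main.2} settles the problem in terms of Hausdorff measure, but it does not decide whether an arbitrary compact set supports a nonzero solution of \eqref{eq:onesided}. In particular, we do not know whether every such set has positive capacity for the kernel $(t\log(1/t))^{-\alpha}$.

\end{document}
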